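\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\B{\mathbb{B}}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\CK{\mathcal{CK}}
\newcommand\Pcal{\mathcal{P}}
\newcommand\Jcal{\mathcal{J}}
\newcommand\bp{\mathbf{p}}
\newcommand\bq{\mathbf{q}}
\newcommand\bu{\mathbf{u}}
\newcommand\bv{\mathbf{v}}
\newcommand\be{\mathbf{e}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
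\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
{\bf\LARGE The optimal Schwarz--Pick lemma for\\[1mm] harmonic maps into the ball}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{6mm}

\begin{quote}
{\small
\noindent{\bf Abstract}\ \
Forstneri\v c and Kalaj proved a sharp Schwarz--Pick lemma for harmonic maps $f$ from the unit disc $\D$ to the unit ball $\B^n\subset\R^n$ at points where $f$ is conformal. We remove the conformality hypothesis. Every harmonic map $f:\D\to\B^n$ is shown to satisfy
$\Delta\log\frac1{1-|f|^2}\le\Delta\log\frac1{1-|z|^2}$,
which at a point of conformality is exactly their inequality. We then find the optimal bound on $\|df_z\|$, and all extremal maps, for every value of $|f(z)|$, every distortion of $df_z$, and every angle between $f(z)$ and the image of $df_z$. We also show that, from the Poincar\'e metric to the Cayley--Klein metric, all harmonic maps decrease area, are $\sqrt2$-Lipschitz, and increase distances by at most $\log 2$. These constants are the best possible.

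\smallskip
\noindent{\bf Keywords}\ \ harmonic map, Schwarz--Pick lemma, distortion, Cayley--Klein metric, tube domain

\smallskip
\noindent{\bf MSC (2020):}\ \ Primary: 30C80; Secondary: 31A05, 32F45, 53A10

\smallskip
}
\end{quote}

\section{Introduction}\label{sec:intro}

This paper determines how large the differential of a harmonic map from the unit disc $\D\subset\C$ to the unit ball $\B^n\subset\R^n$, $n\ge2$, can be when the value of the map and the distortion of the differential are prescribed; see Theorem \ref{th:optimal}. We first state the planar case of Theorem \ref{th:main}, an elementary inequality which already contains the classical Schwarz--Pick lemma.

\begin{theorem}\label{th:planar}
Every harmonic map $f:\D\to\D$ satisfies
\[
 (1-|f|^2)\bigl(|f_z|^2+|f_{\bar z}|^2\bigr)+\bigl|\bar f f_z+f\,\overline{f_{\bar z}}\bigr|^2
 \le\left(\frac{1-|f|^2}{1-|z|^2}\right)^2,\qquad z\in\D.
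\]
Equality holds at some point if and only if $f$ is a holomorphic or antiholomorphic automorphism of $\D$.
\end{theorem}

At a point where $f_{\bar z}=0$ or $f_z=0$, the left hand side is $\|df_z\|^2$. That special case is due to Forstneri\v c and Kalaj \cite{FK}. Their main result, \cite[Theorem 2.1]{FK}, says that a harmonic map $f:\D\to\B^n$ which is conformal at $z$ satisfies
\begin{equation}\label{eq:FK}
 \|df_z\|\le\frac{1-|f(z)|^2}{1-|z|^2}\,\frac1{\sqrt{1-|f(z)|^2\sin^2\theta}},
\end{equation}
where $\theta$ is the angle between $f(z)$ and the plane $df_z(\R^2)$. They showed that \eqref{eq:FK} is false without conformality, proved a weaker gradient estimate for general harmonic maps, and left open the problem of finding the precise bound in terms of the distortion when $f(z)\ne0$ (see \cite[Section 2]{FK}). The obstacle is that harmonicity is lost when one moves $f(z)$ to the origin by an automorphism of the ball.

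The case $f(z)=0$ is well understood. Kovalev and Yang \cite{KY} described the possible differentials by duality, and Brevig, Ortega-Cerd\`a and Seip \cite{BOS} gave a sharp sufficient condition. Zwonek \cite{Zw} parameterized the boundary of the set of differentials by elliptic integrals, thereby computing the Kobayashi metric of the tube $\B^n+i\R^n$ at the origin. The closest recent work is that of Kne\v zevi\'c and Mateljevi\'c \cite{KM}. They extended \eqref{eq:FK} to Hilbert balls and found the optimal bound and the extremal maps for distortion at most $K$ when $f(z)=0$. For general values $f(z)$ they proved estimates which give the Lipschitz constant $K$ in the Cayley--Klein metric. For maps conformal at a point with values in other convex planar domains, see \cite{FK2}.

We obtain three results. Theorem \ref{th:main} is a single inequality, valid for all harmonic maps $\D\to\B^n$, which contains both \eqref{eq:FK} and the gradient estimate of \cite{FK}. Theorem \ref{th:optimal} gives the optimal replacement for \eqref{eq:FK} for every distortion, together with the extremal maps, and so solves the problem mentioned above. Theorem \ref{th:CK} replaces the Lipschitz constant $K$ from \cite{KM} by $\sqrt{2/(1+K^{-2})}$, which is optimal for $n\ge3$ and never exceeds $\sqrt2$. It also gives the sharp distance estimate for arbitrary harmonic maps.

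The results are stated in Section \ref{sec:results}. Theorems \ref{th:main} and \ref{th:CK} are proved in Section \ref{sec:main} by lifting a harmonic disc in $\B^n$ to a holomorphic disc in the unit ball of $\C^{n+1}$. Section \ref{sec:jets} recalls the dual description of the set of one-jets of harmonic discs, which is known from the theory of complex geodesics in tube domains \cite{Za,PZ,Zw}. Duality handles each position of $f(z)$ relative to the principal axes of $df_z$ separately, and it does not say which position allows the largest differential. This is the main difficulty, and it is resolved in Section \ref{sec:position}. The proof of Theorem \ref{th:optimal} is completed in Section \ref{sec:optimal}.

\section{The main results}\label{sec:results}

Write $z=x+iy$ and $|\nabla f|^2=|f_x|^2+|f_y|^2$. The dot denotes the Euclidean inner product on $\R^n$ and its complex bilinear extension to $\C^n$, and $\be_1,\dots,\be_n$ is the standard basis. Conformal maps are allowed to reverse orientation. A \emph{proper affine disc} is a nonempty intersection of $\B^n$ with an affine $2$-plane. Throughout, $n\ge2$.

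\begin{theorem}\label{th:main}
Every harmonic map $f:\D\to\B^n$ satisfies
\begin{equation}\label{eq:main}
 \frac{|\nabla f|^2}{2(1-|f|^2)}+\frac{(f\cdot f_x)^2+(f\cdot f_y)^2}{(1-|f|^2)^2}\le\frac1{(1-|z|^2)^2},
 \qquad z\in\D,
\end{equation}
or equivalently
\begin{equation}\label{eq:Laplace}
 \Delta\log\frac1{1-|f|^2}\le\Delta\log\frac1{1-|z|^2}.
\end{equation}
Equality holds at some point if and only if $f$ is a conformal diffeomorphism onto a proper affine disc, and then it holds everywhere.
\end{theorem}

The two sides of \eqref{eq:Laplace} are four times those of \eqref{eq:main}. For $n=2$ we get Theorem \ref{th:planar}. Discarding the second term in \eqref{eq:main} gives \cite[Theorem 2.2]{FK}.

Let $\sigma_1=\|df_z\|\ge\sigma_2\ge0$ be the singular values of $df_z$. If $\sigma_2>0$, the \emph{distortion} of $f$ at $z$ is $K=\sigma_1/\sigma_2$; otherwise we put $K=\infty$. For $K<\infty$, set $r=|f(z)|$ and let $\theta\in[0,\pi/2]$ be the angle between $f(z)$ and the plane $df_z(\R^2)$. We take $\theta=0$ if $r=0$; in particular, $\theta=0$ whenever $n=2$. The numerator of the second term in \eqref{eq:main} is at least $\sigma_2^2r^2\cos^2\theta$, so
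\begin{equation}\label{eq:elementary}
 (1-|z|^2)\,\|df_z\|\le\frac{K(1-r^2)}{\sqrt{\frac12(K^2+1)(1-r^2)+r^2\cos^2\theta}}.
\end{equation}
For $K=1$ this is \eqref{eq:FK}. For $K>1$ equality is impossible by Theorem \ref{th:main}, and we now describe the optimal bound.

Let $dm=dt/2\pi$ on the circle $\T=\{e^{it}\}$, and let $P$ denote the Poisson integral. For $0\le r<1$, $0\le\theta\le\pi/2$ and $1\le K<\infty$, define
\begin{equation}\label{eq:S}
 S(r,\theta,K)=\min_L\left\{\int_\T|L|\,dm-r(\gamma_1\cos\theta+\gamma_2\sin\theta)\right\},
\end{equation}
where $L$ runs over the curves in $\R^3$ of the form
\begin{equation}\label{eq:L}
 L(t)=\bigl(\alpha\cos t,\ \beta_1\sin t+\gamma_1,\ \beta_2\sin t+\gamma_2\bigr),
 \qquad \alpha+\beta_1/K=2,
\end{equation}
with real coefficients. Thus $S$ is the minimum of a convex function of four variables, given by a complete elliptic integral. If $\theta=0$, a minimizer has $\beta_2=\gamma_2=0$ and is regarded as a curve in $\R^2$.

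\begin{theorem}[The optimal Schwarz--Pick lemma]\label{th:optimal}
The minimum in \eqref{eq:S} is attained. The harmonic map $f^*=P[L/|L|]$ is the same for all minimizers $L$. It takes values in the open unit ball and satisfies, with $S=S(r,\theta,K)$,
\[
 f^*(0)=r\cos\theta\,\be_2+r\sin\theta\,\be_3,\qquad f^*_x(0)=S\be_1,\qquad f^*_y(0)=\frac SK\,\be_2 .
\]
If $f:\D\to\B^n$ is a harmonic map with the data $(r,\theta,K)$ at a point $z\in\D$, then
\begin{equation}\label{eq:optimal}
 \|df_z\|\le\frac{S(r,\theta,K)}{1-|z|^2}.
\end{equation}
Equality holds if and only if $f=O\circ f^*\circ\varphi$, where $\varphi$ is a conformal automorphism of $\D$ with $\varphi(z)=0$, and $O$ is a linear isometric embedding of $\R^3$ (of $\R^2$ if $\theta=0$) into $\R^n$.
\end{theorem}

In particular, for an extremal map the vector $f(z)$ is orthogonal to the major axis of the ellipse $df_z(\T)$. By Theorem \ref{th:main}, $S(r,\theta,K)$ is at most the right hand side of \eqref{eq:elementary}, with equality precisely for $K=1$.

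The problem from \cite{FK} prescribes only the centre and the distortion. To state its solution, put
\[
 I_1=\int_\T\frac{\cos^2t\ dm}{\sqrt{1-k^2\sin^2t}},\qquad
 I_2=\int_\T\frac{\sin^2t\ dm}{\sqrt{1-k^2\sin^2t}},\qquad 0\le k<1.
\]

\begin{corollary}\label{cor:centre}
The function $S$ is strictly increasing in $K$. Among harmonic maps $f:\D\to\B^n$ with $|f(z)|=r$ and distortion at most $K<\infty$ at $z$, the maximum of $(1-|z|^2)\|df_z\|$ equals $S(r,0,K)$ if $n=2$, and $S(r,\pi/2,K)$ if $n\ge3$. Moreover,
\begin{equation}\label{eq:elliptic}
 S(r,\pi/2,K)^2=\min_{0\le k<1}\ \frac{4K^2I_1I_2}{I_1+K^2I_2}
 \left(I_1+(1-k^2)I_2-\frac{r^2}{I_1+I_2}\right).
\end{equation}
\end{corollary}

For $r=0$ this recovers the optimal bound known from \cite{Zw,KM}.

\medskip
\noindent{\bf The Cayley--Klein metric.}
The Cayley--Klein metric on $\B^n$ and its distance function are given by
\[
 \CK(\bp,\bv)^2=\frac{|\bv|^2}{1-|\bp|^2}+\frac{(\bp\cdot\bv)^2}{(1-|\bp|^2)^2},\qquad
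 \cosh\dist_\CK(\bp,\bq)=\frac{1-\bp\cdot\bq}{\sqrt{(1-|\bp|^2)(1-|\bq|^2)}}.
\]
A connected conformal surface $M$ is \emph{hyperbolic} if its universal conformal cover is $\D$. It then carries the Poincar\'e metric $\Pcal_M$ induced by $|dz|/(1-|z|^2)$, with distance function $\dist_M$. By \cite[Theorem 2.6]{FK}, conformal harmonic maps $M\to\B^n$ do not increase distances. For arbitrary harmonic maps we have the following.

\begin{theorem}\label{th:CK}
Let $f:M\to\B^n$ be a harmonic map from a hyperbolic conformal surface.
\begin{enumerate}
\item[(a)] If $\eta_1,\eta_2$ is a $\Pcal_M$-orthonormal basis of $T_pM$, then
\[
 \CK(f(p),df_p\eta_1)^2+\CK(f(p),df_p\eta_2)^2\le2 .
\]
Hence $f$ does not increase area.
\item[(b)] If the distortion of $f$ at $p$ is at most $K\in[1,\infty]$, then
\[
 \CK(f(p),df_p\eta)\le\sqrt{\frac{2}{1+K^{-2}}}\ \Pcal_M(p,\eta),\qquad\eta\in T_pM.
\]
\item[(c)] For $p,q\in M$, the distances $d=\dist_M(p,q)$ and $d'=\dist_\CK(f(p),f(q))$ satisfy
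\[
 \sinh(d'/2)\le\sqrt2\,\sinh(d/2).
\]
In particular, $d'\le\min\{\sqrt2\,d,\ d+\log2\}$.
\end{enumerate}
For $M=\D$, part {\rm(a)} is sharp, part {\rm(b)} is sharp if $n\ge3$ or $K=\infty$, and the first inequality in {\rm(c)} is sharp for every value of $d$.
\end{theorem}

\section{Proof of Theorems \ref{th:main} and \ref{th:CK}}\label{sec:main}

The tube over a paraboloid becomes a Siegel domain after a quadratic change of variables, and it is therefore biholomorphic to the complex ball. We apply this classical transformation to the ball $\B^n$, viewed as a hyperplane section of a solid paraboloid in $\R^{n+1}$.

\begin{proof}[Proof of Theorem \ref{th:main}]
If $\varphi$ is a conformal automorphism of $\D$, then the function $\log(1-|\varphi|^2)-\log(1-|z|^2)$ is harmonic. Hence \eqref{eq:Laplace} is invariant under precomposition with $\varphi$, and we only need to consider $z=0$. A conformal diffeomorphism $f$ onto a proper affine disc of radius $R$ satisfies $1-|f|^2=R^2(1-|\varphi|^2)$ for some such $\varphi$, so it gives equality everywhere.

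Let $f:\D\to\B^n$ be harmonic, and set $\bp=f(0)$ and $s=1-|\bp|^2$. Let $F:\D\to\C^n$ be the holomorphic map with $\Re F=f-\bp$ and $F(0)=0$. Consider the holomorphic function
\begin{equation}\label{eq:H}
 H=4-(F+2\bp)\cdot(F+2\bp)=4s-4\,\bp\cdot F-F\cdot F .
\end{equation}
Its real part satisfies
\begin{equation}\label{eq:ReH}
 \Re H=4-|f+\bp|^2+|\Im F|^2\ge4-|f+\bp|^2>0.
\end{equation}
Since $2|\Re F|^2=|F|^2+\Re(F\cdot F)$, we have $4(1-|f|^2)=2\Re H-4s-2|F|^2$. Multiplying by $4s$ gives
\[
 16s(1-|f|^2)=|H|^2-|H-4s|^2-8s|F|^2 .
\]
The holomorphic map
\[
 \Phi=\Bigl(1-\frac{4s}H,\ \frac{\sqrt{8s}\,F}H\Bigr):\D\to\C^{n+1}
\]
therefore satisfies $\Phi(0)=0$ and
\begin{equation}\label{eq:Phi}
 1-|\Phi|^2=\frac{16s(1-|f|^2)}{|H|^2}>0 .
\end{equation}
The maximum principle for $\Phi(z)/z$ yields $|\Phi(z)|\le|z|$ and $|\Phi'(0)|\le1$, and if $|\Phi'(0)|=1$ then $\Phi(z)=z\Phi'(0)$. With $c=F'(0)=f_x(0)-if_y(0)$ we have
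\[
 \Phi'(0)=\bigl(b,\ c/\sqrt{2s}\bigr),\qquad b=-\bp\cdot c/s .
\]
So $|\Phi'(0)|^2$ is the left hand side of \eqref{eq:main} at $z=0$, and the inequality follows.

Suppose that equality holds. Then $c\ne0$, $|b|<1$, and $\Phi(z)=z\Phi'(0)$. This means that
\[
 H(z)=\frac{4s}{1-bz},\qquad F(z)=\frac{cz}{1-bz}.
\]
Substituting these expressions in \eqref{eq:H} gives $c\cdot c=0$. Hence $w\mapsto\bp+\Re(cw)$ is a similarity of $\C$ onto an affine plane, and $f$ maps $\D$ conformally onto a round disc in this plane. By \eqref{eq:Phi} we have $|f|=1$ on $\T$, so the disc is proper.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:CK}]
Passing to the universal cover, we may assume that $M=\D$ and $p=0$. In (c) we choose lifts of $p$ and $q$ at distance $d$. We keep the notation of the previous proof.

Let $\bu,\bv$ be the images under $df_0$ of an orthonormal basis. The left hand side of \eqref{eq:main} does not depend on the choice of such a basis, so
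\begin{equation}\label{eq:uv}
 \frac{|\bu|^2+|\bv|^2}{2s}+\frac{(\bp\cdot\bu)^2+(\bp\cdot\bv)^2}{s^2}\le1 .
\end{equation}
The left hand side is at least $\frac12\bigl(\CK(\bp,\bu)^2+\CK(\bp,\bv)^2\bigr)$. This proves the inequality in (a), and it implies that the Jacobian is at most $\CK(\bp,\bu)\,\CK(\bp,\bv)\le1$. Proper linear discs give equality at the origin. Under the hypothesis of (b) we have $|\bv|\ge|\bu|/K$. The left hand side of \eqref{eq:uv} is then at least $\frac12(1+K^{-2})\CK(\bp,\bu)^2$, which proves (b).

For (c), let $\bq=f(z)$ and $s'=1-|\bq|^2$, where $\cosh d=(1-|z|^2)^{-1/2}$. From \eqref{eq:ReH}, \eqref{eq:Phi} and $|\Phi(z)|\le|z|$ we obtain
\[
 1-\tfrac14|\bp+\bq|^2\le\sqrt{ss'}\,\cosh d .
\]
Consequently,
\[
 1-\bp\cdot\bq=2\bigl(1-\tfrac14|\bp+\bq|^2\bigr)-\tfrac12(s+s')\le\sqrt{ss'}\,(2\cosh d-1).
\]
Thus $\cosh d'-1\le2(\cosh d-1)$, which is the first inequality in (c). The second follows from $\sqrt2\sinh u\le\sinh(\sqrt2u)$ for $u\ge0$ and from $2\cosh d-1\le\cosh(d+\log2)$.

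To prove sharpness of (b) and (c), take for small $\epsilon>0$
\[
 f_\epsilon=P\Bigl[\bigl(\epsilon\cos t,\ \epsilon K^{-1}\sin t,\ \sqrt{1-\epsilon^2\cos^2t-\epsilon^2K^{-2}\sin^2t}\,\bigr)\Bigr].
\]
If $K=\infty$ we omit the second component, so the target is $\B^2$. At the origin, $f_\epsilon$ has distortion $K$, its $x$-derivative is $\epsilon\be_1\perp f_\epsilon(0)$, and $1-|f_\epsilon(0)|^2=\frac12\epsilon^2(1+K^{-2})+O(\epsilon^4)$. Letting $\epsilon\to0$ shows that (b) is sharp. For $K=\infty$ and $0<x<1$, the points $f_\epsilon(\pm x)$ have first coordinates $\pm\epsilon x$ and the same second coordinate $1-\frac14\epsilon^2(1+x^2)+O(\epsilon^4)$. For this pair of points,
\[
 \cosh d'-1=\frac{2\epsilon^2x^2}{\frac12\epsilon^2(1-x^2)+O(\epsilon^4)}
 \ \longrightarrow\ \frac{4x^2}{1-x^2}=2(\cosh d-1).\qedhere
\]
\end{proof}

\section{The set of one-jets}\label{sec:jets}

We identify a bounded harmonic map with its boundary function. On $\T$ we use the column vectors $\zeta=(\cos t,\sin t)^T$ and $\xi=(1,\cos t,\sin t)^T$. The one-jet of $f$ at the origin is recorded by the $n\times3$ matrix
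\[
 J(f)=\int_\T f\,\xi^T\,dm=\bigl(f(0),\ \tfrac12f_x(0),\ \tfrac12f_y(0)\bigr).
\]
Let $\Jcal$ be the set of all $J(f)$ with $|f|\le1$. If $|f(0)|<1$, such a map takes $\D$ into the open ball by the maximum principle. For $R\in O(2)$ put $\hat R=\diag(1,R)\in O(3)$. Then $J(O\circ f\circ R)=OJ(f)\hat R$ for $O\in O(n)$.

We pair $n\times3$ matrices by $\langle L,J\rangle=\tr(L^TJ)$. A matrix $L$ defines the curve $L\xi$; in this way the curves \eqref{eq:L} will be regarded as matrices. If $L\ne0$, then $L\xi$ vanishes at no more than two points of $\T$, and we set
\[
 f_L=\frac{L\xi}{|L\xi|},\qquad h(L)=\int_\T|L\xi|\,dm .
\]

The next lemma is known. It is the description of complex geodesics in the tube over the ball \cite{Za,PZ,Zw}, which goes back to Lempert's method \cite{Le}; compare also \cite{KY} and \cite[Lemma 3.1]{FK}.

\begin{lemma}\label{lem:dual}
The set $\Jcal$ is the closed unit ball of a norm $N$, and its support function is $h$. If $L\ne0$ and $|f|\le1$, then $\langle L,J(f)\rangle=h(L)$ if and only if $f=f_L$. In particular, $\Jcal$ is strictly convex. Every matrix whose first column lies in $\B^n$ and whose other columns vanish is an interior point of $\Jcal$.
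\end{lemma}

\begin{proof}
The set $\Jcal$ is convex and symmetric, and it is compact by weak-$*$ compactness in $L^\infty$. Affine maps show that it contains a neighbourhood of each matrix in the last assertion, including $0$. Finally, $\langle L,J(f)\rangle=\int f\cdot L\xi\,dm\le h(L)$, with equality exactly when $f=f_L$ almost everywhere.
\end{proof}

We shall also use Bessel's inequality in the following weighted form.

\begin{lemma}\label{lem:Bessel}
Let $q>0$ be continuous on $\T$, and set $W=\int_\T q^{-1}\xi\xi^T\,dm$. If $|f|\le1$ and $G=J(f)^TJ(f)$, then
\[
 \tr(W^{-1}G)\le\int_\T q\,dm .
\]
Equality holds if and only if, almost everywhere, $|f|=1$ and $qf=L\xi$ for some matrix $L$.
\end{lemma}

\begin{proof}
The matrix $W$ is positive definite. With $L=J(f)W^{-1}$, expanding the square gives
\[
 0\le\int_\T q^{-1}|qf-L\xi|^2\,dm=\int_\T q|f|^2\,dm-\tr(W^{-1}G).
\]
If $qf=L_1\xi$ for some matrix $L_1$, then $J(f)=L_1W$, so $L_1=L$. The lemma follows.
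\end{proof}

\section{The optimal position of the centre}\label{sec:position}

Fix $\sigma_1>\sigma_2>0$, $\rho>0$ and $\tau\ge0$, with $\tau=0$ if $n=2$. Consider the jets
\begin{equation}\label{eq:Jphi}
 J_\phi=\bigl(\rho\cos\phi\,\be_1+\rho\sin\phi\,\be_2+\tau\be_3,\ \ \tfrac12\sigma_1\be_1,\ \ \tfrac12\sigma_2\be_2\bigr),
 \qquad0\le\phi\le\pi/2 .
\end{equation}
They all have the same differential and the same data $(r,\theta,K)$. The key to Theorem \ref{th:optimal} is the following.

\begin{proposition}\label{prop:position}
The function $\phi\mapsto N(J_\phi)$ is strictly decreasing on $[0,\pi/2]$.
\end{proposition}

We shall reduce this to the sign of a commutator. For symmetric $2\times2$ matrices $Y,Z$, let
\[
 \{Y,Z\}=(YZ-ZY)_{12}=(Y_{11}-Y_{22})Z_{12}-(Z_{11}-Z_{22})Y_{12}.
\]
The rows and columns of $3\times3$ matrices will be indexed by $0,1,2$, and $X'$ denotes the lower right $2\times2$ block of $X$. For symmetric $X$ we put
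\[
 v_X=(X_{01},X_{02})^T,\qquad\chi(X)=\{X',\,v_Xv_X^T\}.
\]
A \emph{change of frame} replaces every such matrix $X$ by $\hat R^TX\hat R$ for one rotation $R\in SO(2)$. It preserves the bracket and $\chi$. Note that $\chi(-X)=-\chi(X)$, and
\[
 \chi(X)=(X_{11}-X_{22})X_{01}X_{02}\ \text{ if }X_{12}=0,\qquad
 \chi(X)=-X_{01}^2X_{12}\ \text{ if }X_{02}=0 .
\]
Hence $\chi(X)=0$ if and only if $X_{02}=X_{12}=0$ in some frame, that is, if and only if $X$ commutes with $\hat R$ for some reflection $R\in O(2)$. The sign of $\chi$ will be tracked by comparing each matrix with its reflections.

\begin{lemma}\label{lem:reflection}
Let $X,\tilde X$ be symmetric $3\times3$ matrices such that $\tr(X\tilde X)>\tr(X\hat R\tilde X\hat R)$ for every reflection $R\in O(2)$. Then $\chi(X)\chi(\tilde X)>0$.
\end{lemma}

\begin{proof}
Applied to the reflections in the two coordinate axes, the hypothesis says that in every frame
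\[
 X_{0j}\tilde X_{0j}+X_{12}\tilde X_{12}>0,\qquad j=1,2.
\]
Set $\kappa=\{X',v_{\tilde X}v_{\tilde X}^T\}$. In a frame with $\tilde X_{02}=0$ we get $X_{12}\tilde X_{12}>0$, so $X'$ is not a multiple of the identity. In a frame with $X_{12}=0$ we get $X_{0j}\tilde X_{0j}>0$ for $j=1,2$. Therefore
\[
 \chi(X)=(X_{11}-X_{22})X_{01}X_{02}\quad\text{and}\quad\kappa=(X_{11}-X_{22})\tilde X_{01}\tilde X_{02}
\]
are nonzero and have the same sign. Returning to the first frame, we see that $\kappa=-\tilde X_{01}^2X_{12}$ and $\chi(\tilde X)=-\tilde X_{01}^2\tilde X_{12}$ also have the same sign.
\end{proof}

To a nonzero matrix $L$ with three columns and any number of rows we associate
\[
 Q=L^TL,\qquad J=J(f_L),\qquad G=J^TJ,\qquad Y=(L^TJ)',\qquad Z=G'.
\]
The matrix $Q$ determines $L$ up to a linear isometry of its range, so $G$, $Y$ and $Z$ depend only on $Q$. Replacing $L$ by $L\hat R$ with $R\in O(2)$ replaces $J$ by $J\hat R$, and it conjugates $Q$, $G$ and $L^TJ$ by $\hat R$. The matrix $Y$ is symmetric because
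\[
 Y_{21}-Y_{12}=\int_\T\frac{d}{dt}|L\xi|\,dm=0 .
\]
If $L$ has rank $3$, then $q=|L\xi|$ is positive on $\T$. In this case $W$ denotes the matrix from Lemma \ref{lem:Bessel} for this $q$, and $J=LW$.

\begin{lemma}\label{lem:sign}
Let $L\ne0$.
\begin{enumerate}
\item[(a)] If $L$ has rank $3$ and $\chi(Q)\ne0$, then $\chi(Q)\chi(W)<0$ and $\chi(Q)\chi(G)>0$.
\item[(b)] For $L$ of any rank, $\chi(G)>0$ implies $\chi(Q)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $R$ be a reflection and $\tilde q=q\circ R$. In a frame where $R=\diag(1,-1)$ we have $q^2-\tilde q^2=4(Q_{02}+Q_{12}\cos t)\sin t$. Since $\chi(Q)\ne0$, it follows that $q\not\equiv\tilde q$. Therefore
\[
 \tr\bigl(W(Q-\hat RQ\hat R)\bigr)=\int_\T\frac{q^2-\tilde q^2}q\,dm
 =\frac12\int_\T\Bigl(\frac1q-\frac1{\tilde q}\Bigr)(q^2-\tilde q^2)\,dm<0 .
\]
Lemma \ref{lem:reflection}, applied to $-W$ and $Q$, gives $\chi(Q)\chi(W)<0$.

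Let $V=W^{-1}$. Block inversion gives
\[
 v_V=-V_{00}(W')^{-1}v_W,\qquad V'=(W')^{-1}+V_{00}^{-1}v_Vv_V^T .
\]
Computing in a frame in which $W'$ is diagonal, we find
\[
 \chi(V)=-\frac{V_{00}^2}{(\det W')^2}\,\chi(W).
\]
Hence $\chi(V)$ has the sign of $\chi(Q)$.

Now apply Lemma \ref{lem:Bessel} to $f_L$ and to $f_L\circ R$. This gives
\[
 \tr(VG)=\int_\T q\,dm\ \ge\ \tr(V\hat RG\hat R).
\]
Suppose that equality holds. Then $(q/\tilde q)L\hat R\xi=L_1\xi$ on $\T$ for some matrix $L_1$. Multiplying by a left inverse of $L\hat R$ shows that every value of the continuous function $q/\tilde q$ is an eigenvalue of one fixed $3\times3$ matrix. So $q/\tilde q$ is constant. The constant is $1$ because $q$ and $\tilde q$ have the same integral, and this contradicts $q\not\equiv\tilde q$. The inequality is thus strict for every reflection $R$, and Lemma \ref{lem:reflection} gives $\chi(V)\chi(G)>0$.

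(b) If $\chi(Q)=0$, then $Q$ commutes with $\hat R$ for some reflection $R$. So does $G$, and hence $\chi(G)=0$. Suppose that $\chi(Q)<0$. After adding zero rows if necessary, we can approximate $L$ by matrices of rank $3$. The matrix $J(f_L)$ depends continuously on $L\ne0$ by dominated convergence, so (a) gives $\chi(G)\le0$.
\end{proof}

\begin{lemma}\label{lem:commutator}
If $\chi(Q)>0$, then $\{Y,Z\}<0$.
\end{lemma}

\begin{proof}
\emph{Case 1: $L$ has rank at most $2$.}
Choose a frame in which $Q_{12}=0$ and $Q_{11}>Q_{22}$. Then $Q_{01}Q_{02}>0$, and after a rotation by $\pi$ if necessary, both factors are positive. As $Q$ is positive semidefinite, $Q_{22}>0$. The last two columns of $L$ are thus nonzero and orthogonal, and they span its range. We may therefore assume that $L$ has two rows and
\[
 L\xi=a+B\zeta,\qquad B=\diag(b_1,b_2),\quad b_1>b_2>0,\quad a_1,a_2>0 .
\]
Write $\omega=(\cos\psi,\sin\psi)^T$. For $u\in\R^2\setminus\{0\}$ and $c\in\R$ we have the elementary identities
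\[
 \frac u{|u|}=\frac14\int_0^{2\pi}\sgn(\omega\cdot u)\,\omega\,d\psi,\qquad
 \int_\T\sgn(c+u\cdot\zeta)\,\zeta\,dm=\frac2\pi\,\frac{\sqrt{(|u|^2-c^2)_+}}{|u|^2}\,u .
\]
Apply the first with $u=a+B\zeta$, and then the second with $c=a\cdot\omega$ and $u=B\omega$. This gives $\int_\T f_L\zeta^T\,dm=AB$, where
\[
 A=\frac1{2\pi}\int_0^{2\pi}g(\omega)\,\omega\omega^T\,d\psi,\qquad
 g(\omega)=\frac{\sqrt{(|B\omega|^2-(a\cdot\omega)^2)_+}}{|B\omega|^2}.
\]
The weight $g$ is positive near the directions orthogonal to $a$, so $A$ is positive definite.

If $\omega_1\omega_2>0$ and $\omega^*=(\omega_1,-\omega_2)^T$, then $|B\omega^*|=|B\omega|$ and $|a\cdot\omega^*|<|a\cdot\omega|$. Hence $g(\omega)\le g(\omega^*)$, with strict inequality when $\omega^*$ is nearly orthogonal to $a$. It follows that $A_{12}<0$.

Now $Y=BAB$ and $Z=BA^2B=YB^{-2}Y$. In particular, $\det Y>0$ and $Y_{12}<0$. We have $YZ-ZY=Y\Omega Y$, where $\Omega=YB^{-2}-B^{-2}Y$ is skew-symmetric, and $Y\Omega Y=(\det Y)\,\Omega$. Thus
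\[
 \{Y,Z\}=(\det Y)\,(b_2^{-2}-b_1^{-2})\,Y_{12}<0 .
\]

\emph{Case 2: $L$ has rank $3$.}
We deform $L$ to planar curves without changing $|L\xi|$. Let $E=\diag(-1,1,1)$ and $Q_\lambda=Q+\lambda E$. Since $Q$ is positive definite, $Q_\lambda$ is positive semidefinite precisely for $\lambda$ in a compact interval $[\lambda_-,\lambda_+]$ with $\lambda_-<0<\lambda_+$, and it is singular at both endpoints. Clearly $\chi(Q_\lambda)=\chi(Q)>0$.

For $\lambda$ in this interval, write $Q_\lambda=L_\lambda^TL_\lambda$. Since $\xi^TE\xi=0$, we have $|L_\lambda\xi|=q$. Hence $J(f_{L_\lambda})=L_\lambda W$, where $W$ does not depend on $\lambda$. The matrices $Y_\lambda,Z_\lambda$ associated to $L_\lambda$ are therefore
\[
 Y_\lambda=(Q_\lambda W)'=Y+\lambda W',\qquad
 Z_\lambda=(WQ_\lambda W)'=Z+\lambda\bigl((W')^2-v_Wv_W^T\bigr).
\]
So $\{Y_\lambda,Z_\lambda\}$ is a quadratic polynomial in $\lambda$ with leading coefficient
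\[
 \bigl\{W',(W')^2-v_Wv_W^T\bigr\}=-\chi(W),
\]
which is positive by Lemma \ref{lem:sign}(a). This convex polynomial is negative at $\lambda_-$ and at $\lambda_+$ by Case 1. Hence it is negative at $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:position}]
Fix $\phi_0\in(0,\pi/2)$, and put $N_0=N(J_{\phi_0})$ and $J=J_{\phi_0}/N_0$. Then $J$ is a boundary point of $\Jcal$, so there is a matrix $L$ with $h(L)=\langle L,J\rangle=1$. By Lemma \ref{lem:dual}, $J=J(f_L)$. Write
\[
 J=(\bp,\ u_1\be_1,\ u_2\be_2),\qquad L=(a,B),
\]
where $u_1>u_2>0$, $p_1,p_2>0$, and $B$ is an $n\times2$ matrix.

We have $Z=\diag(u_1^2,u_2^2)$ and $v_G=(u_1p_1,u_2p_2)^T$, so $\chi(G)>0$. Lemmas \ref{lem:sign}(b) and \ref{lem:commutator} give
\[
 -(u_1^2-u_2^2)\,Y_{12}=\{Y,Z\}<0 .
\]
Thus $Y_{12}>0$. As $Y$ is symmetric, $Y_{12}=B_{21}u_2=B_{12}u_1$.

The $n\times n$ matrix $LJ^T=\int_\T|L\xi|^{-1}(L\xi)(L\xi)^T\,dm$ is also symmetric. Comparing its entries $(1,2)$ and $(2,1)$ gives $a_1p_2+B_{12}u_2=a_2p_1+B_{21}u_1$. Therefore
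\[
 \frac d{d\phi}\Big|_{\phi=\phi_0}\langle L,J_\phi\rangle=N_0\,(a_2p_1-a_1p_2)
 =-N_0\,Y_{12}\Bigl(\frac{u_1}{u_2}-\frac{u_2}{u_1}\Bigr)<0 .
\]
Since $N(J_\phi)\ge\langle L,J_\phi\rangle$, with equality at $\phi_0$, we get $N(J_\phi)>N(J_{\phi_0})$ for all $\phi<\phi_0$ close enough to $\phi_0$.

This holds for every $\phi_0\in(0,\pi/2)$. Hence, on any compact subinterval of $[0,\pi/2)$, the continuous function $N(J_\phi)$ attains its maximum only at the left endpoint. It is thus strictly decreasing on $[0,\pi/2)$, and by continuity on $[0,\pi/2]$.
\end{proof}

\section{Proof of Theorem \ref{th:optimal} and Corollary \ref{cor:centre}}\label{sec:optimal}

\begin{proof}[Proof of Theorem \ref{th:optimal}]
Fix $(r,\theta,K)$ and $n$, with $\theta=0$ if $n=2$. For $n=2$ we omit the third component in \eqref{eq:L}, which does not change the infimum in \eqref{eq:S}. For $\sigma\ge0$, set
\begin{equation}\label{eq:ray}
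 J^\sigma=\Bigl(r\cos\theta\,\be_2+r\sin\theta\,\be_3,\ \ \frac\sigma2\,\be_1,\ \ \frac\sigma{2K}\,\be_2\Bigr).
\end{equation}
By Lemma \ref{lem:dual}, $J^0$ is an interior point of $\Jcal$. Hence there is a number $\sigma^*>0$ such that $J^\sigma\in\Jcal$ precisely for $\sigma\le\sigma^*$, and $J^{\sigma^*}$ is the only boundary point of $\Jcal$ on this ray.

We first show that $\sigma^*=S(r,\theta,K)$. Every $L$ of the form \eqref{eq:L} satisfies
\begin{equation}\label{eq:pairing}
 h(L)\ge\langle L,J^{\sigma^*}\rangle=r(\gamma_1\cos\theta+\gamma_2\sin\theta)+\sigma^* .
\end{equation}
Conversely, choose a matrix $L=(a,B)\ne0$ with $h(L)=\langle L,J^{\sigma^*}\rangle$. Since $\langle L,J^0\rangle<h(L)$, we have $B_{11}+B_{22}/K>0$, and we scale $L$ to make this number equal to $2$. Replace all rows after the third by zero. Then average the result with the matrix obtained from it by changing the sign of the first row and of the column multiplying $\cos t$. These operations preserve $B_{11}$, $B_{22}$ and $\langle L,J^{\sigma^*}\rangle$. They do not increase $h(L)$, because $h$ is convex and invariant under the sign changes. The resulting matrix has the form \eqref{eq:L} and gives equality in \eqref{eq:pairing}. So the minimum in \eqref{eq:S} is attained and equals $\sigma^*$.

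Every minimizer $L$ gives equality in \eqref{eq:pairing}. By Lemma \ref{lem:dual}, $f^*=P[f_L]$ is therefore the unique harmonic map into the closed ball with jet $J^{\sigma^*}$. It maps $\D$ into the open ball since $r<1$. This proves the assertions about $f^*$, and it shows that the maps $O\circ f^*\circ\varphi$ give equality in \eqref{eq:optimal}.

Now let $f:\D\to\B^n$ be harmonic with the data $(r,\theta,K)$ at $z$. Precomposing with an automorphism of $\D$, we may assume that $z=0$. By the singular value decomposition, orthogonal changes of coordinates in the source and the target bring $J(f)$ to the form \eqref{eq:Jphi}, with
\[
 \sigma_1=\|df_0\|,\qquad\sigma_2=\sigma_1/K,\qquad\rho=r\cos\theta,\qquad\tau=r\sin\theta .
\]
Here the first two coordinates of $f(0)$ are made nonnegative by simultaneous reflections in the source and the target. If $K=1$ or $\rho=0$, we can also arrange that $\phi=\pi/2$. In all other cases Proposition \ref{prop:position} applies. Since $J_{\pi/2}=J^{\sigma_1}$, we always have
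\[
 N(J^{\sigma_1})\le N(J(f))\le1,
\]
and the first inequality is strict unless $J(f)=J^{\sigma_1}$. Hence $\sigma_1\le\sigma^*$, which is \eqref{eq:optimal}. If $\sigma_1=\sigma^*$, then $N(J^{\sigma_1})=1$. This forces $J(f)=J^{\sigma^*}$, and so $f=f^*$ in the chosen coordinates.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:centre}]
Let $K_1>K$. The set $\Jcal$ contains the jet \eqref{eq:ray} with $\sigma=S(r,\theta,K)$, and also the jet obtained by changing the sign of its last column. The jet \eqref{eq:ray} with the same $\sigma$, and with $K_1$ in place of $K$, lies strictly between these two. By strict convexity it is an interior point of $\Jcal$, so $S(r,\theta,K_1)>S(r,\theta,K)$. Together with Theorem \ref{th:optimal}, this settles the case $n=2$.

Let $n\ge3$ and $z=0$. Rotate the disc so that $|f_x(0)|=\sigma_1$ and $|f_y(0)|=\sigma_2$. For $q=\sqrt{1-k^2\sin^2t}$ we have
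\[
 W=\diag(I_1+I_2,\ I_1,\ I_2),\qquad\int_\T q\,dm=I_1+(1-k^2)I_2 .
\]
Lemma \ref{lem:Bessel} now reads
\begin{equation}\label{eq:family}
 \frac{r^2}{I_1+I_2}+\frac{\sigma_1^2}{4I_1}+\frac{\sigma_2^2}{4I_2}\le I_1+(1-k^2)I_2,\qquad0\le k<1 .
\end{equation}
Since $\sigma_2\ge\sigma_1/K$, the number $\sigma_1^2$ is at most the expression minimized in \eqref{eq:elliptic}, for every $k$. It remains to find a value of $k$ and a map with $|f(0)|=r$, $f(0)\perp df_0(\R^2)$ and distortion $K$ which give equality in \eqref{eq:family}.

Put $\gamma=r/(I_1+I_2)\le r$. As long as $1-k^2-\gamma^2>0$, consider
\[
 L\xi=\bigl(\sqrt{1-\gamma^2}\,\cos t,\ \sqrt{1-k^2-\gamma^2}\,\sin t,\ \gamma\bigr).
\]
Then $|L\xi|=q$, so $f=P[f_L]$ gives equality in \eqref{eq:family}. From $J(f)=LW$ we obtain
\[
 f(0)=r\be_3,\qquad f_x(0)=2I_1\sqrt{1-\gamma^2}\ \be_1,\qquad f_y(0)=2I_2\sqrt{1-k^2-\gamma^2}\ \be_2 .
\]
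The ratio $|f_y(0)|/|f_x(0)|$ is continuous in $k$ and equals $1$ at $k=0$. As $k\to1$, we have $I_1\to2/\pi$ while $I_2$ grows logarithmically, so $\sqrt{1-k^2}\,(I_1+I_2)\to0$. If $r>0$, it follows that $1-k^2-\gamma^2$ has a first zero in $(0,1)$, where the ratio tends to $0$. If $r=0$, the ratio tends to $0$ as $k\to1$. In both cases it takes the value $1/K$, and the proof is complete.
\end{proof}

\begin{remark}
Suppose that $df_z$ has rank one, and let $\theta$ be the angle between $f(z)$ and any plane containing the image of $df_z$. Then \eqref{eq:optimal} remains valid, with $1/K=0$ in \eqref{eq:L}. Indeed, the inequality $N(J_{\pi/2})\le N(J_\phi)$ extends to $\sigma_2=0$ by continuity, and the computation of $\sigma^*$ is unchanged.
\end{remark}

\begin{example}
The Poisson integral of $e^{it/2}$, $0\le t<2\pi$, is used in \cite[Example 4.1]{FK} to show that \eqref{eq:FK} fails without conformality. This map is one of the extremals in Theorem \ref{th:optimal}. Up to orthogonal changes of coordinates it is $f=P[f_L]$ with $L\xi=(\cos t,\ 1+\sin t)$, and integration gives
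\[
 f(0)=\frac2\pi\,\be_2,\qquad f_x(0)=\frac8{3\pi}\,\be_1,\qquad f_y(0)=\frac4{3\pi}\,\be_2 .
\]
Its jet is a boundary point of $\Jcal$ of the form \eqref{eq:ray}. Hence
\[
 S(2/\pi,0,2)=\frac8{3\pi}\approx0.849 .
\]
For comparison, the elementary bound \eqref{eq:elementary} gives approximately $0.865$, and the conformal bound is $S(2/\pi,0,1)=1-4/\pi^2\approx0.595$.
\end{example}

\end{document}
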